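\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title[Almost-K\"ahler metrics of negative Ricci curvature]{Almost-K\"ahler Metrics of Negative Ricci Curvature on Blow-ups of Symplectic Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{almost-K\"ahler metric, Ricci curvature, symplectic four-manifold, Lefschetz fibration}
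\subjclass[2020]{53C15, 53C21, 53D35, 57K43}

\begin{abstract}
We prove a stable symplectic version of Lohkamp's theorem in dimension four: after finitely many blow-ups and a deformation of the symplectic form, every closed symplectic four-manifold has a compatible metric of negative Ricci curvature. No blow-up is needed for a relatively minimal Lefschetz fibration of fibre genus at least two. In contrast with the K\"ahler case, such metrics therefore exist on some rational surfaces, on homotopy K3 surfaces, and with any finitely presented fundamental group.

We also show that the product of any closed symplectic manifold with a small surface of high genus has a compatible metric of negative Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

Negative Ricci curvature puts no restriction on the topology of a closed manifold of dimension at least three. This was shown in dimension three by Gao and Yau \cite{GY}, see also Brooks \cite{Br}, and in general by Lohkamp \cite{Lo}. For K\"ahler metrics the situation is the opposite. A compact K\"ahler surface of negative Ricci curvature has ample canonical bundle, so that
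\begin{itemize}
\item it is minimal,
\item it is of general type,
\item its fundamental group is that of a projective manifold.
\end{itemize}

Almost-K\"ahler metrics lie between these two classes. A Riemannian metric $g$ is \emph{compatible} with a symplectic form $\omega$, or \emph{almost-K\"ahler}, if $\omega=g(J\cdot,\cdot)$ for an almost complex structure $J$. One would like to know whether negative Ricci curvature is flexible or rigid among these metrics.

The closest earlier result is that of Kim \cite{Ki}. Motivated by Lohkamp's theorem, he proved that every closed symplectic four-manifold has a compatible metric of negative \emph{scalar} curvature. The corresponding problem for the Ricci curvature has remained open. The conformal changes on which Lohkamp's argument relies are not available, since a compatible metric has a fixed volume form.

\smallskip

In this paper we solve the four-dimensional problem up to blow-up and deformation. Two symplectic forms are called \emph{deformation equivalent} if, after one of them is pulled back by a diffeomorphism, they are joined by a path of symplectic forms. A deformation class on $M$ determines one on $M\#k\CPb$ by small symplectic blow-ups. Our main result is the following.

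\begin{thm}\label{main}
Let $(M,\omega)$ be a closed connected symplectic four-manifold. For infinitely many $k$, the manifold $M\#k\CPb$ has a metric of negative Ricci curvature compatible with a symplectic form which is deformation equivalent to the blow-up of $\omega$.
\end{thm}

We deduce it, by means of Donaldson's pencils, from a statement which involves no blow-up. Our Lefschetz fibrations have closed connected oriented base, closed connected fibres, and at most one critical point in each fibre. Such a fibration is \emph{relatively minimal} if no fibre contains a sphere of square $-1$.

\begin{thm}\label{lef}
Let $\pi:E\to B$ be a relatively minimal Lefschetz fibration of fibre genus $\gamma\geq2$ on a closed four-manifold. Then $E$ has a symplectic form which is positive on the fibres and admits a compatible metric of negative Ricci curvature.
\end{thm}

None of the three restrictions listed above survives; see Corollary \ref{examples}. The same method gives a second kind of stabilization, in which the symplectic form is not deformed.

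\begin{thm}\label{prod}
For each $n$ there is $\gamma(n)$ with the following property. Let $(M,\sigma)$ be a closed symplectic manifold of dimension $2n$, and let $\mu$ be an area form on a closed connected surface $\Sigma$ of genus at least $\gamma(n)$. Then for all large $t$, the form $t\sigma+\mu$ on $M\times\Sigma$ admits a compatible metric of negative Ricci curvature.
\end{thm}

The idea of the proofs is this. Give the fibres hyperbolic metrics and make the base very large. The Ricci curvature is then negative along the fibres. In the base directions, a variation of the fibre metric by holomorphic quadratic differentials contributes a negative term. We make this term large by letting the fibre metric run rapidly around small circles, as in Nash's spirals \cite{Na1}. The term is not definite at every point. However, compatibility leaves the $J$-anti-invariant part of the horizontal metric free, and this freedom lets us replace the anti-invariant part of the term by its average over the fibre, which we arrange to be zero.

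The symplectic forms we use are of the type introduced by Thurston \cite{Th} and Gompf \cite{Go2}. A large base, hyperbolic fibres, and corrections by the fibrewise Laplacian were used by Fine \cite{Fi} to construct K\"ahler metrics of constant scalar curvature.

\smallskip

We do not know whether the blow-ups in Theorem \ref{main} can be avoided. In particular, we leave the following open.

\begin{question}\label{quest}
Does $\CP$, the four-torus, or the K3 surface admit an almost-K\"ahler metric of negative Ricci curvature?
\end{question}

Section 2 contains the curvature computations, and Section 3 applies them to prove Theorem \ref{prod}. Section 4 treats the neighbourhoods of singular fibres. Theorem \ref{lef} is proved in Section 5 and Theorem \ref{main} in Section 6.

\section{Some curvature computations on surface bundles}

Let $\pi:E\to B$ be a bundle of closed oriented surfaces over a manifold of any dimension, with vertical tangent bundle $\mathcal V$. Let $\Omega$ be a closed 2-form on $E$ which is positive on the fibres, and let $\mathcal H$ be the $\Omega$-orthogonal complement of $\mathcal V$. We identify $\mathcal H$ with $\pi^*TB$ and usually omit $\pi^*$. The letters $U,V$ denote vertical fields, and $X,Y$ denote horizontal lifts of fields on $B$.

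Let $g_F$ be a metric on $\mathcal V$ with area form $\Omega|_{\mathcal V}$. We write $K$, $\grad$, $\dv$ and $\Delta=\dv\grad$ for the Gauss curvature and the usual operators of the fibres. Define a symmetric endomorphism $T_X$ of $\mathcal V$ by
$$g_F(T_XU,V)=(L_Xg_F)(U,V).$$
The form $L_X\Omega=d\iota_X\Omega$ vanishes on the fibres. So horizontal transport preserves their area forms, and $\tr T_X=0$.

Given a metric $g_B$ on $B$, a symmetric bilinear form $\kappa$ on $\mathcal H$ and a large number $t$, consider the metric
\begin{equation}\label{Gt}
G=g_F\oplus(t\,g_B+\kappa)\quad\text{on }\mathcal V\oplus\mathcal H .
\end{equation}
The form $\kappa$ may vary along the fibres. On the fibre over $b$ it is a function with values in $S^2T_b^*B$, so $\Delta\kappa$ makes sense.

\begin{lem}\label{adiabatic}
The Ricci tensor of $G$ satisfies
\begin{align*}
\Ric_G(U,V)&=K\,g_F(U,V)+O(t^{-1}),\\
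\Ric_G(X,U)&=\tfrac12(\dv T_X)(U)+O(t^{-1}),\\
\Ric_G(X,Y)&=\mathcal R(X,Y)+O(t^{-1}),
\end{align*}
where
\begin{equation}\label{R}
\mathcal R(X,Y)=\Ric_{g_B}(X,Y)-\tfrac14\tr(T_XT_Y)-\tfrac12(\Delta\kappa)(X,Y).
\end{equation}
More precisely, take coordinates adapted to $\pi$, and let $X_i$ be the lifts of the coordinate fields of $B$. Suppose that at a given point the 2-jets of the coefficients of $g_B^{\pm1}$, $g_F^{\pm1}$, $\kappa$ and $X_i$ are bounded by $\Lambda\geq2$. Then for $t\geq\Lambda^p$ the errors at that point, measured by $g_F\oplus g_B$, are at most $\Lambda^p/t$. Here $p$ depends only on the dimension.
\end{lem}

\begin{proof}
Let $\Phi(X,Y)$ be the vertical part of $[X,Y]$. It preserves the area of the fibres, so $\dv\Phi(X,Y)=0$. The bracket $[X,U]$ is vertical, and the inverse of $tg_B+\kappa$ is $t^{-1}g_B^{-1}+O(t^{-2})$. Hence the Koszul formula shows that the Levi-Civita connection of $G$ differs by $O(t^{-1})$ from the connection $\nabla$ given by
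\begin{align*}
\nabla_UV&=\nabla^F_UV,\qquad \nabla_UX=\tfrac12T_XU,\qquad \nabla_XU=[X,U]+\tfrac12T_XU,\\
\nabla_XY&=\nabla^B_XY+\tfrac12\Phi(X,Y)-\tfrac12\grad\kappa(X,Y).
\end{align*}
The coefficients of the difference, and their first derivatives, are $t^{-1}$ times universal polynomials in $t^{-1}$, $(g_B+t^{-1}\kappa)^{-1}$ and the 2-jets listed in the statement. The Ricci tensor $(Y,Z)\mapsto\tr(W\mapsto R(W,Y)Z)$ is determined by the connection alone. It therefore suffices to compute the Ricci tensor of $\nabla$.

The bundle $\mathcal V$ is $\nabla$-parallel, and $\nabla$ induces $\pi^*\nabla^B$ on $TE/\mathcal V$. If $Z$ is vertical, then only vertical $W$ contribute to the trace. This gives $\Ric(U,V)=Kg_F(U,V)$. Next,
$$R(U,X)V=\tfrac12(\nabla^F_UT_X)V-(L_X\nabla^F)(U,V).$$
The trace of $(L_X\nabla^F)(\cdot,V)$ is $\frac12V(\tr T_X)=0$, which gives the second formula.

For $\Ric(X,Y)$, the trace over $TE/\mathcal V$ is $\Ric_{g_B}(X,Y)$. The trace over $\mathcal V$ is that of
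\begin{align*}
R(U,X)Y={}&\tfrac12T_{\nabla^B_XY}U-\tfrac12(L_XT_Y)U+\tfrac12\nabla^F_U\Phi(X,Y)\\
&-\tfrac14T_XT_YU-\tfrac12\nabla^F_U\grad\kappa(X,Y).
\end{align*}
The three terms in the first line are trace-free, and we obtain (\ref{R}).
\end{proof}

We shall apply the lemma as follows. Suppose that, for some constant $C_0$,
\begin{equation}\label{crit}
K\leq-\tfrac12,\qquad |\dv T_X|\leq C_0|X|,\qquad \mathcal R\leq-(C_0^2+1)\,g_B,
\end{equation}
with norms taken in $g_F\oplus g_B$. Then the leading part of $\Ric_G(U+X,U+X)$ is at most
$$-\tfrac12|U|^2+C_0|U||X|-(C_0^2+1)|X|^2\leq-\tfrac14|U|^2-|X|^2 .$$
So (\ref{crit}) implies $\Ric_G<0$ as soon as $\Lambda^p/t$ is small.

\smallskip

Now let $F$ be a closed hyperbolic surface of genus $\gamma$, with complex structure $I$. Let $\mathcal Q(F)$ be the space of trace-free, divergence-free symmetric endomorphisms of $TF$. These are the real parts of holomorphic quadratic differentials. Thus $q\mapsto Iq$ makes $\mathcal Q(F)$ a complex vector space of dimension $3\gamma-3$. Since the bicanonical system has no base point, there is no point of $F$ at which all elements of $\mathcal Q(F)$ vanish.

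We write $\langle q,q'\rangle=\tr(qq')$ and $e^{I\theta}q=\cos\theta\,q+\sin\theta\,Iq$, so that $|e^{I\theta}q|=|q|$ at each point. We call $q_1,\dots,q_m$ \emph{unitary} if $q_1,Iq_1,\dots,q_m,Iq_m$ are orthonormal for the average of $\langle\cdot,\cdot\rangle$ over $F$.

In what follows, $O_v(\varepsilon)$ denotes a term which is $O(\varepsilon)$ together with each of its derivatives \emph{along the fibres}.

\begin{lem}\label{perturb}
Let $g_F$ be a fixed family of hyperbolic metrics over a compact base, and suppose $T=O_v(1)$. Let $A\geq1\geq\varepsilon>0$. Let $P$ be a trace-free symmetric endomorphism of $\mathcal V$ such that
$$P=O_v(\varepsilon),\qquad L_XP=Aw_X+O_v(\varepsilon),$$
where $w=O_v(1)$ and $w_X$ lies in $\mathcal Q(F)$ on each fibre $F$. Then $\tilde g_F=g_F(e^P\cdot,\cdot)$ has the same area form as $g_F$, and
\begin{gather*}
\tilde K=-1+O(\varepsilon),\qquad \widetilde{\dv}\,\tilde T_X=\dv T_X+O(A\varepsilon),\\
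\tr(\tilde T_X^2)=|T_X+Aw_X|^2+O(A^2\varepsilon)
\end{gather*}
for $|X|\leq1$. Moreover $\tilde\Delta-\Delta$ has coefficients of size $O(\varepsilon)$.
\end{lem}

\begin{proof}
We have $\det e^P=1$, $\tilde g_F=g_F+O_v(\varepsilon)$, and
$$\tilde T_X=e^{-P}T_Xe^P+e^{-P}L_X(e^P)=T_X+Aw_X+O_v(A\varepsilon).$$
All the claims follow, because $\dv w_X=0$.
\end{proof}

\section{Products with a surface of high genus}

This section is devoted to Theorem \ref{prod}.

Rescaling $\mu$ and applying Moser's theorem, we may assume that $\mu$ is the area form of a hyperbolic metric $g_F$. Fix a $\sigma$-compatible metric $g_B$ on $M$, with almost complex structure $J$. For a symmetric bilinear form $\kappa$, we denote by $\kappa^+$ and $\kappa^-$ its $J$-invariant and $J$-anti-invariant parts.

\begin{lem}\label{linalg}
Let $\beta$ be a 2-form and $\eta$ a $J$-anti-invariant symmetric form on $\pi^*TM$. For large $t$ there is a metric compatible with $t\sigma+\beta$ of the form $tg_B+\kappa+O(t^{-1})$ in $C^2$, where
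$$\kappa^+(J\cdot,\cdot)=\beta^{1,1},\qquad \kappa^-=\eta .$$
\end{lem}

\begin{proof}
Put $\delta=1/t$. Polar decomposition gives a smooth family of metrics $g_\delta$ compatible with $\sigma+\delta\beta$ and equal to $g_B$ at $\delta=0$. Differentiate $\sigma+\delta\beta=g_\delta(J_\delta\cdot,\cdot)$ at $\delta=0$. Since $\dot J$ anticommutes with $J$, we get $\beta^{1,1}=\dot g^+(J\cdot,\cdot)$. If $Z_\delta$ is $g_\delta$-symmetric and anticommutes with $J_\delta$, then $g_\delta(e^{\delta Z_\delta}\cdot,\cdot)$ is again compatible. By the choice of $Z_0$ we can give $\dot g^-$ any value. Finally we multiply by $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
By Nash's theorem \cite{Na2}, $(M,g_B)$ embeds isometrically in $\mathbb R^m$, with $m$ depending only on $n$. List each coordinate twice and divide by $\sqrt2$. We get functions $\varphi_1,\dots,\varphi_{2m}$ with
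$$\varphi_{2j-1}=\varphi_{2j},\qquad \sum_i d\varphi_i^2=g_B .$$

Assume $3\gamma-3\geq2m$. We choose unitary $q_1,\dots,q_{2m}\in\mathcal Q(\Sigma)$ such that $q_{2j-1}$ and $q_{2j}$ have no common zero, for each $j$. A generic unitary family will do. Indeed, having a common zero is an algebraic condition on a pair, some unitary pair does not satisfy it, and the unitary families form a connected real analytic manifold. Then
$$W_0:=\sum_i|q_i|^2\,d\varphi_i^2\geq c\,g_B$$
on $M\times\Sigma$ for some $c>0$. Hence also $W_0^+\geq cg_B$. Fix $A\geq1$ so that
\begin{equation}\label{chooseA}
\Ric_{g_B}-\tfrac14A^2W_0^+\leq-3g_B .
\end{equation}

For large $N$ put $N_i=N^i$ and
$$P=A\sum_iN_i^{-1}e^{IN_i\varphi_i}q_i,\qquad w_X=\sum_id\varphi_i(X)\,Ie^{IN_i\varphi_i}q_i .$$
Write $\theta_{ij}=N_i\varphi_i-N_j\varphi_j$ and $D_{ij}=d\varphi_i\otimes d\varphi_j+d\varphi_j\otimes d\varphi_i$. The form $W(X,Y)=\langle w_X,w_Y\rangle$ equals
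$$W=W_0+\sum_{i>j}\langle e^{I\theta_{ij}}q_i,q_j\rangle\,D_{ij}.$$
Both $W$ and $W_0^+$ have average $g_B$ on every fibre. So there is a unique $\kappa_0$ with zero fibre averages such that
\begin{equation}\label{kappa0}
\Delta\kappa_0=-\tfrac12A^2(W-W_0^+).
\end{equation}
It is $O_v(1)$ as $N\to\infty$. Its invariant part is
$$\kappa_0^+=\sum_{i>j}u_{ij}(z,\theta_{ij})\,D_{ij}^+,\qquad z\in\Sigma,$$
where each $u_{ij}(z,\theta)$ is a combination of $\cos\theta$ and $\sin\theta$ whose coefficients are fixed functions on $\Sigma$.

By Lemma \ref{linalg}, this invariant part has to come from the symplectic form. For a 1-form $\xi$ put $J\xi=-\xi\circ J$. Then $D_{ij}^+(J\cdot,\cdot)=(d\varphi_i\wedge Jd\varphi_j)^{1,1}$. Let $v_{ij}=-\partial_\theta u_{ij}$, so that $\partial_\theta v_{ij}=u_{ij}$. Define
$$\alpha=\sum_{i>j}N_i^{-1}v_{ij}(z,\theta_{ij})\,Jd\varphi_j,\qquad \Omega=\mu+d\alpha .$$
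The form $\Omega$ restricts to $\mu$ on the fibres, and its mixed components are $O_v(N^{-1})$. So $\mathcal H$ differs from $TM$ by $O_v(N^{-1})$. It follows that $T=O_v(N^{-1})$ and $L_XP=Aw_X+O_v(N^{-1})$. Since $N_j/N_i\leq N^{-1}$ for $i>j$, we also have
$$\Omega|_{\mathcal H}=\sum_{i>j}u_{ij}(z,\theta_{ij})\,d\varphi_i\wedge Jd\varphi_j+O_v(N^{-1}).$$

On $\mathcal V$ take the metric $\tilde g_F=g_F(e^P\cdot,\cdot)$. On $\mathcal H$ take the metric of Lemma \ref{linalg} with $\beta=\Omega|_{\mathcal H}$ and $\eta=\kappa_0^-$. The orthogonal sum $G$ is compatible with $t\sigma+\Omega$. It has the form (\ref{Gt}), with $\kappa=\kappa_0+O_v(N^{-1})$ up to a term which tends to zero in $C^2$ as $t\to\infty$ for fixed $N$. Ignoring that term, Lemma \ref{perturb} and (\ref{kappa0}) give
$$\tilde K=-1+O(N^{-1}),\qquad\widetilde{\dv}\,\tilde T=O(N^{-1}),$$
$$\mathcal R=\Ric_{g_B}-\tfrac14A^2W_0^++O(N^{-1}).$$
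By (\ref{chooseA}), we can fix $N$ so that (\ref{crit}) holds with $C_0=1$ for all large $t$. Then $\Ric_G<0$ for all large $t$.

Finally, for large $t$ the cohomologous forms $t\sigma+\mu+s\,d\alpha$, $0\leq s\leq1$, are all symplectic. By Moser's theorem, a pull-back of $G$ is compatible with $t\sigma+\mu$.
\end{proof}

\section{K\"ahler metrics near the singular fibres}

Let $\pi:E\to B$ be as in Theorem \ref{lef}. We mark the critical values of $\pi$. If there are none, we mark one regular value.

Near a singular fibre, a Lefschetz fibration is determined up to isomorphism by its vanishing cycle \cite{Ka}, \cite[Section 8.2]{GS}. By relative minimality this cycle is essential, so the singular fibre is homeomorphic to a stable curve with one node. We may therefore identify $\pi$, over a disc around each marked point, with a holomorphic family of stable curves with smooth total space.

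The relative canonical bundle $K_\pi$ of such a family is relatively ample \cite[Theorem 1.2]{DM}. After shrinking the discs, it has a Hermitian metric $h_0$ of positive curvature over them. We take the discs disjoint and give each a coordinate $z=e^{s+i\theta}$, $|z|<9$. Conditions on $s$ or $|z|$ will refer to all the discs at once.

Extend the complex structure of the discs to $B$. Choose a conformal metric $g_0$ on $B$ which equals $ds^2+d\theta^2$ for $-1\leq s\leq2$, and let $\sigma_0$ be its area form. Extend the complex structure $I$ of the fibres to all regular fibres, and let $g_F$ be the resulting smooth family of hyperbolic metrics.

Over the punctured discs $K_\pi=\mathcal V^*$, and $g_F$ induces a metric $h_1$ on it. Put $h=h_0^{1-\beta}h_1^\beta$, where $\beta(|z|)$ is a cutoff equal to $0$ for $|z|\leq\frac14$ and to $1$ for $|z|\geq\frac12$. Take the Chern connection of $h$ over $\{s\leq2\}$. By a partition of unity on $B$, extend it to a unitary connection on $\mathcal V^*$ over the rest of $B$ which restricts to the Levi-Civita connection on each fibre there. Let $\Omega$ be $i$ times its curvature. Then $\Omega$ is a closed 2-form on $E$ such that
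\begin{itemize}
\item $\Omega$ is positive on all fibres, and restricts to the area form of $g_F$ outside $\{|z|<\frac12\}$,
\item $\Omega$ is of type $(1,1)$ over $\{s\leq2\}$, and is K\"ahler over $\{|z|\leq\frac14\}$.
\end{itemize}

Outside $\{|z|<\frac12\}$ define a function $f$ by $\Omega|_{\mathcal H}=f\sigma_0$. For a function $\ell$ on the base,
\begin{equation}\label{square}
(\Omega+e^\ell\sigma_0)^2=2(e^\ell+f)\,\Omega\wedge\sigma_0 .
\end{equation}
Over $\{-\log2\leq s\leq2\}$ we have $\ddb\log(\Omega\wedge\sigma_0)=\Omega$, where the logarithm of a volume form is taken in holomorphic coordinates. So if $\ell=\ell(s)$ and $e^\ell+f>0$, then $\Omega+e^\ell\sigma_0$ is a K\"ahler form there, and minus its Ricci form is
\begin{equation}\label{ricciform}
\Omega+\tfrac12\ell''\sigma_0+\ddb\log(1+fe^{-\ell}).
\end{equation}
The Poincar\'e metric of the unit disc corresponds to $\ell_P(s)=-\log\sinh^2s$, $s<0$, which satisfies $\ell_P''=2e^{\ell_P}$.

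\smallskip

We use the following theorem of Cheng and Yau \cite[Section 4]{CY}. Let $(Y,\omega_0)$ be a complete K\"ahler surface of bounded geometry. This means that every point is the centre of a holomorphic chart of fixed size, in which the metric is uniformly equivalent to the Euclidean one and has uniformly bounded derivatives of each order. Let $\phi$ be bounded in these charts, with all its derivatives. Then there is a unique $u$, bounded with all its derivatives, such that $\omega_0+\ddb u$ is uniformly equivalent to $\omega_0$ and
\begin{equation}\label{MA}
(\omega_0+\ddb u)^2=e^{u+\phi}\omega_0^2 .
\end{equation}

\begin{lem}\label{core}
On $Y=\pi^{-1}\{|z|<1\}$ there is a K\"ahler form $\omega_Y$ of negative Ricci curvature which equals $\Omega+e^{\ell_P}\sigma_0$ over $\{s_0\leq s<0\}$, for some $s_0<0$.
\end{lem}

\begin{proof}
Let $\rho_P=4(1-|z|^2)^{-2}$. Let $\log\rho$ be a regularized maximum of $\log\rho_P$ and $C|z|^2+C'$. If $C$ and then $C'$ are large, the form
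$$\omega_0=\Omega+\ddb\log\rho$$
is K\"ahler on $Y$. It equals $\Omega+e^{\ell_P}\sigma_0$ near $|z|=1$, so it is complete. The metrics $h$ and $\rho|dz|^2$ determine a smooth volume form $\nu$ on $Y$ with $\ddb\log\nu=\omega_0$. We normalize it so that $\nu=2e^{\ell_P}\Omega\wedge\sigma_0$ near $|z|=1$. Define $\phi$ by $\nu=e^\phi\omega_0^2$. By (\ref{square}), $\phi=-\log(1+fe^{-\ell_P})$ near $|z|=1$.

Let $z_j\to z_\infty$ with $|z_\infty|=1$, and pull back the family by automorphisms of the unit disc taking $0$ to $z_j$. These automorphisms converge to the constant $z_\infty$ on compact sets. Hence the pulled-back families, with the forms $\omega_0$, converge smoothly on compact sets to the product of the Poincar\'e disc and the hyperbolic surface $\pi^{-1}(z_\infty)$. The pull-backs of $\phi$ converge smoothly to zero. In particular the theorem of Cheng and Yau applies. Let $u$ solve (\ref{MA}). The form $\omega_0+\ddb u$ has square $e^u\nu$, so it is K\"ahler--Einstein with constant $-1$.

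Any subsequential limit of the pull-backs of $u$ solves (\ref{MA}) on the product, with $\phi=0$ and with the same bounds. By uniqueness it vanishes. Thus $u$ tends to zero, with all derivatives measured by $\omega_0$, as $|z|\to1$.

Let $\zeta$ be a radial cutoff which falls from $1$ to $0$ between hyperbolic distances $R$ and $R+1$ from the origin, with bounds independent of $R$. Put $\omega_Y=\omega_0+\ddb(\zeta u)$. Up to distance $R$ this is the K\"ahler--Einstein form. Beyond distance $R$ it is locally as close as we like in $C^2$ to a product of two hyperbolic metrics, if $R$ is large. So its Ricci curvature is negative everywhere.
\end{proof}

Next we continue this metric across $|z|=1$. Let $S$ be a large parameter. Fix a cutoff $\tau$ with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Define $\ell_S(s)$ for $s\leq2$ by
$$\ell_S=\ell_P\ \text{ for }s\leq-2/S,\qquad \ell_S''=\tau(Ss)\,\ell_P''+(1-\tau(Ss))\,S .$$
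For large $S$ we have, on $-2/S\leq s\leq2$,
\begin{equation}\label{ell}
e^{\ell_S}\geq S^2/5,\qquad S\leq\ell_S'\leq6S,\qquad S\leq\ell_S''\leq2S^2 .
\end{equation}
On $[0,2]$ we also have $\ell_S''=S$, $\ell_S\geq Ss$ and $\|\ell_S\|_{C^2}=O(S)$.

\begin{prop}\label{collar}
For large $S$, the form equal to $\omega_Y$ over $\{s\leq-2/S\}$ and to $\Omega+e^{\ell_S}\sigma_0$ over $\{-2/S\leq s\leq2\}$ is a smooth K\"ahler form of negative Ricci curvature.
\end{prop}

\begin{proof}
The two pieces match once $-2/S>s_0$. It remains to show that (\ref{ricciform}) is positive on the second piece. Use finitely many fixed holomorphic charts in which one coordinate is $s+i\theta$. By (\ref{ell}), the last term of (\ref{ricciform}) has fibre-fibre component $O(S^{-2})$, mixed components $O(S^{-1})$ and base-base component $O(1)$. So the whole form has fibre-fibre component bounded below by a positive constant, bounded mixed components, and base-base component tending to $+\infty$ with $S$. Hence it is positive.
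\end{proof}

\section{Almost-K\"ahler deformation of the regular fibres}

We now extend the metric of Proposition \ref{collar} over
$$B_0=B\setminus\{s<\tfrac14\}.$$
The base metric will acquire positive curvature somewhere in $B_0$, and we compensate for it by varying the fibres.

\begin{lem}\label{sections}
There are smooth families $q_1,q_2\in\mathcal Q(\pi^{-1}(b))$, $b\in B_0$, which are unitary on each fibre and have only finitely many common zeros in $\pi^{-1}(B_0)$.
\end{lem}

\begin{proof}
The spaces $\mathcal Q(\pi^{-1}(b))$ form a complex vector bundle of rank $3\gamma-3\geq3$ near $B_0$. Take a finite-dimensional space of sections which spans each of them, and a generic pair $q_1,q_2$ in this space. Linear dependence over $\mathbb C$ is a condition of real codimension at least $4$, so it occurs at no point of $B_0$.

Evaluation at a point of a fibre maps $\mathcal Q$ onto the trace-free symmetric endomorphisms at that point. So by Sard's theorem the pair is transverse to zero, as a section of a bundle of real rank four on a four-manifold. It thus has finitely many zeros over $B_0$. The Gram--Schmidt process makes the pair unitary without changing its common zeros.
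\end{proof}

Let $Z\subset B_0$ be the finite set over which the common zeros lie.

\begin{lem}\label{base}
There are a constant $C_1$ and a neighbourhood $\mathcal U$ of $Z\cup\{\frac14\leq s\leq\frac34\}$ in $B_0$, both independent of $S$, with the following property. For each large $S$ there is a smooth function $\ell$ on $B_0$, equal to $\ell_S$ for $\frac14\leq s\leq\frac34$, such that
$$\ell\geq S/4,\qquad \|\ell\|_{C^2}\leq C_1S,\qquad \Ric_{e^\ell g_0}\leq C_1S\,g_0\quad\text{on }B_0,$$
$$\Ric_{e^\ell g_0}\leq-\tfrac12S\,g_0\quad\text{on }\mathcal U .$$
\end{lem}

\begin{proof}
Recall that $\Ric_{e^\ell g_0}=(K_{g_0}-\frac12\Delta_{g_0}\ell)g_0$. With a fixed cutoff on $1\leq s\leq2$, interpolate between $\ell_S$ and the constant $S$, and extend by $S$. The resulting function is at least $S/4$ and is $O(S)$ in $C^2$. It gives Ricci tensor $-\frac12Sg_0$ for $\frac14\leq s\leq1$.

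Now add $S\psi$, where $\psi\geq0$ is a fixed function supported away from $\{s\leq\frac34\}$. We choose $\psi$ so that $\Delta_{g_0}\psi$ is sufficiently large near each point of $Z$ outside $\{s\leq\frac34\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lef}]
Let $\omega_S$ be the form of Proposition \ref{collar} over $\{s\leq\frac12\}$, and let
$$\omega_S=\Omega+e^\ell\sigma_0\quad\text{over }B_0 .$$
For large $S$ this is a symplectic form on $E$, positive on the fibres. Over $B_0$ the splitting $\mathcal V\oplus\mathcal H$ is $\omega_S$-orthogonal and independent of $S$. An orthogonal sum of metrics on these two plane fields is compatible with $\omega_S$ exactly when their area forms are $\Omega|_{\mathcal V}$ and $(e^\ell+f)\sigma_0$.

\smallskip

We first choose the vertical metric. Every open Riemann surface has a holomorphic function without critical points \cite{GN}. Let $\varphi_1+i\varphi_2$ be such a function on the complement of the marked points in $B$. Then $g_\varphi=d\varphi_1^2+d\varphi_2^2$ is a metric on $B_0$ conformal to $g_0$.

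Fix a cutoff $\chi$ on $B_0$ which is $0$ for $s\leq\frac12$ and is $1$ outside $\{s<\frac34\}$. Put $m=\frac12(|q_1|^2+|q_2|^2)$. The function $\chi^2m$ is positive on the compact set $\pi^{-1}(B_0\setminus\mathcal U)$. So by Lemma \ref{base} there is $L\geq1$, independent of $S$, such that
\begin{equation}\label{gain}
\Ric_{e^\ell g_0}-\tfrac18LS\,\chi^2m\,g_\varphi\leq-\tfrac12S\,g_0\quad\text{on }\pi^{-1}(B_0).
\end{equation}
From now on, all constants may depend on $L$ but not on $S$. Put $A=\sqrt{LS}$, $N=S^2$ and
$$P=\frac AN\,\chi\sum_{j=1}^2e^{IN\varphi_j}q_j,\qquad w_X=\chi\sum_{j=1}^2d\varphi_j(X)\,Ie^{IN\varphi_j}q_j .$$
Our vertical metric is $\tilde g_F=g_F(e^P\cdot,\cdot)$. Lemma \ref{perturb} applies with $\varepsilon=A/N$, and $A^2\varepsilon=O(S^{-1/2})$. The tensor $T$ does not depend on $S$, and $|T_X+Aw_X|^2\geq\frac12A^2|w_X|^2-|T_X|^2$. So for large $S$, with $|X|$ measured by $g_0$,
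\begin{equation}\label{vertical}
\begin{gathered}
\tilde K\leq-\tfrac12,\qquad|\widetilde{\dv}\,\tilde T_X|\leq C_0|X|,\\
\tr(\tilde T_X^2)\geq\tfrac12A^2|w_X|^2-C|X|^2 .
\end{gathered}
\end{equation}

\smallskip

We next choose the horizontal metric. The form $W(X,Y)=\langle w_X,w_Y\rangle$ splits as $W=\chi^2m\,g_\varphi+W^\circ$, where
\begin{align*}
W^\circ={}&\tfrac12\chi^2(|q_1|^2-|q_2|^2)(d\varphi_1^2-d\varphi_2^2)\\
&+\chi^2\langle e^{IN\varphi_1}q_1,e^{IN\varphi_2}q_2\rangle\,(d\varphi_1\otimes d\varphi_2+d\varphi_2\otimes d\varphi_1).
\end{align*}
The form $W^\circ$ is trace-free for $g_0$. It has average zero on every fibre, because $q_1,q_2$ are unitary. Let $\eta$ be the solution with zero fibre averages of
\begin{equation}\label{eta}
\Delta\eta=-\tfrac14A^2W^\circ,
\end{equation}
where $\Delta$ is the Laplacian of the unperturbed metric $g_F$. Then $\eta$ is trace-free, vanishes where $\chi=0$, and is $O_v(A^2)$. Its $C^2$ norm on the total space is bounded by a power of $S$.

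Let $\hat\eta=g_0^{-1}\eta$ be the corresponding endomorphism of $\mathcal H$, and set
\begin{equation}\label{metric}
G=\tilde g_F\oplus(e^\ell+f)\,g_0\big(\exp(e^{-\ell}\hat\eta)\,\cdot,\cdot\big).
\end{equation}
Since $P$ and $\hat\eta$ are trace-free, $G$ is compatible with $\omega_S$. Over $\{\frac14\leq s\leq\frac12\}$ we have $P=0$ and $\eta=0$. Moreover $\mathcal H$ is a complex subbundle there, and $\pi$ is holomorphic. So $G$ agrees there with the K\"ahler metric of Proposition \ref{collar}. The two metrics together give a smooth $\omega_S$-compatible metric on $E$.

\smallskip

It remains to show that $\Ric_G<0$ over each $b\in B_0$. Put
$$t=e^{\ell(b)}\geq e^{S/4},\qquad g_B=e^{\ell-\ell(b)}g_0 .$$
Then $g_B=g_0$ at $b$, and $\Ric_{g_B}=\Ric_{e^\ell g_0}$. Expanding the exponential in (\ref{metric}), we see that $G$ has the form (\ref{Gt}) with
$$\kappa=fg_0+\eta+O(S^Ce^{-S/4})\quad\text{in }C^2 .$$
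As $f$ is independent of $S$, Lemma \ref{perturb} and (\ref{eta}) give $\tilde\Delta\kappa=-\frac14A^2W^\circ+O(1)$. By (\ref{R}), (\ref{vertical}) and (\ref{gain}), on the fibre over $b$ we get
\begin{align*}
\mathcal R&\leq\Ric_{e^\ell g_0}-\tfrac18A^2W+\tfrac18A^2W^\circ+Cg_0\\
&=\Ric_{e^\ell g_0}-\tfrac18LS\,\chi^2m\,g_\varphi+Cg_0\ \leq\ (C-\tfrac12S)\,g_0 .
\end{align*}
Thus (\ref{crit}) holds on this fibre for large $S$, uniformly in $b$.

In a fixed finite atlas of $\pi^{-1}(B_0)$, the 2-jets occurring in Lemma \ref{adiabatic} are bounded on this fibre by a fixed power of $S$. Since $t\geq e^{S/4}$, the errors in that lemma tend to zero as $S\to\infty$, again uniformly in $b$. Hence $\Ric_G<0$ over $B_0$ for large $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We need to identify the deformation class of $\omega_S$. The next lemma is a special case of a theorem of Gompf \cite{Go2}, and we include its short proof.

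\begin{lem}\label{deform}
Let $\omega'$ be a symplectic form on $E$ which induces the given orientation and is positive on the fibres away from the critical points. Then $\omega'$ and $\omega_S$ are joined by a path of symplectic forms.
\end{lem}

\begin{proof}
Put $\omega_r=(1-r)\omega'+r\omega_S$ for $0\leq r\leq1$. Near a critical point, $\pi$ is holomorphic and $\omega_S$ is K\"ahler. Every complex line at the critical point is a limit of tangent planes of fibres. So $\omega'$ is nonnegative on these lines, and $\omega_r$ is positive on them for $r>0$. Hence $\omega_r^2>0$ at the critical points for all $r\in[0,1]$, and by compactness the same holds on a fixed neighbourhood of them. Now
$$(\omega_r+a\sigma_0)^2=\omega_r^2+2a\,\omega_r\wedge\sigma_0,$$
and $\omega_r\wedge\sigma_0$ is positive away from the critical points. So $\omega_r+a\sigma_0$ is symplectic for all $r$ when $a$ is large, and for all $a\geq0$ when $r=0$ or $r=1$. These three segments form the required path.
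\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a small deformation and a rescaling, we may assume that $[\omega]$ is integral. By Donaldson's theorem \cite{Do}, for large $d$ there is a Lefschetz pencil on $M$ whose fibres are symplectic and Poincar\'e dual to $d[\omega]$. By Smith \cite[Section 3]{Sm}, for arbitrarily large $d$ the pencil may be chosen with only irreducible fibres.

Blow up its $k=d^2[\omega]^2$ base points. We obtain a Lefschetz fibration $M\#k\CPb\to S^2$ whose fibres are symplectic for a small blow-up $\omega'$ of $\omega$. The fibre genus satisfies
$$2\gamma-2=d^2[\omega]^2-d\,c_1(\omega)\cdot[\omega],$$
so $\gamma\geq2$ for large $d$. The fibration is relatively minimal, as its fibres are irreducible. Theorem \ref{lef} gives a metric of negative Ricci curvature compatible with $\omega_S$. By Lemma \ref{deform}, $\omega_S$ is deformation equivalent to $\omega'$.
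\end{proof}

\begin{cor}\label{examples}
There are almost-K\"ahler metrics of negative Ricci curvature on

{\rm(a)} some closed four-manifold with any given finitely presented fundamental group,

{\rm(b)} $\CP\#13\CPb$, $K3\#2\CPb$, and $S^2\times\Sigma$ for any closed oriented surface $\Sigma$ of genus at least two,

{\rm(c)} the homotopy K3 surfaces obtained by knot surgery along fibred knots.
\end{cor}

\begin{proof}
Every finitely presented group is the fundamental group of a closed symplectic four-manifold \cite{Go1}, and blowing up does not change the group. So (a) follows from Theorem \ref{main}.

The other parts follow from Theorem \ref{lef}. For (b), use a generic pencil of curves of bidegree $(2,3)$ on $S^2\times S^2$, the pull-back of a generic pencil of lines to a double plane branched along a smooth sextic, and the projection $S^2\times\Sigma\to S^2$. For (c), a nontrivial fibred knot of genus $g$ gives a Lefschetz fibration of genus $2g+1$ by \cite{FS}. It is relatively minimal because the manifold is spin.
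\end{proof}

\begin{remark}
The base has very large area in our construction, and $c_1$ is negative on the fibre. So $c_1(\omega_S)\cdot[\omega_S]<0$ for large $S$. No symplectic form on $\CP$, the four-torus or the K3 surface satisfies this inequality. The method therefore does not reach the manifolds in Question \ref{quest}.
\end{remark}

\begin{remark}
In the proof of Theorem \ref{main} the exceptional spheres are sections of the fibration, and their areas tend to infinity with $S$. This is where the deformation of the symplectic form is used. We make no claim about blow-ups of small size.
\end{remark}

\begin{thebibliography}{Na2}

\bibitem[Br]{Br} R. Brooks, \emph{A construction of metrics of negative Ricci curvature}, J. Differential Geom. 29 (1989), 85--94.

\bibitem[CY]{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980), 507--544.

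\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[Do]{Do} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999), 205--236.

\bibitem[Fi]{Fi} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004), 397--432.

\bibitem[FS]{FS} R. Fintushel and R. J. Stern, \emph{Families of simply connected 4-manifolds with the same Seiberg--Witten invariants}, Topology 43 (2004), 1449--1467.

\bibitem[GY]{GY} L. Z. Gao and S.-T. Yau, \emph{The existence of negatively Ricci curved metrics on three-manifolds}, Invent. Math. 85 (1986), 637--652.

\bibitem[Go1]{Go1} R. E. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[Go2]{Go2} R. E. Gompf, \emph{Locally holomorphic maps yield symplectic structures}, Comm. Anal. Geom. 13 (2005), 511--525.

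\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz, \emph{4-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem[GN]{GN} R. C. Gunning and R. Narasimhan, \emph{Immersion of open Riemann surfaces}, Math. Ann. 174 (1967), 103--108.

\bibitem[Ka]{Ka} A. Kas, \emph{On the handlebody decomposition associated to a Lefschetz fibration}, Pacific J. Math. 89 (1980), 89--104.

\bibitem[Ki]{Ki} J. Kim, \emph{A closed symplectic four-manifold has almost K\"ahler metrics of negative scalar curvature}, Ann. Global Anal. Geom. 33 (2008), no. 2; arXiv:math/0605468.

\bibitem[Lo]{Lo} J. Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. 140 (1994), 655--683.

\bibitem[Na1]{Na1} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[Na2]{Na2} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.

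\bibitem[Sm]{Sm} I. Smith, \emph{Lefschetz pencils and divisors in moduli space}, Geom. Topol. 5 (2001), 579--608.

\bibitem[Th]{Th} W. P. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\end{thebibliography}

\end{document}
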